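\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\hc}{\text{H.c.}}
\newcommand{\dd}{\text{d}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\xxi}{\boldsymbol{\xi}}
\newcommand{\eps}{\boldsymbol{\epsilon}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Long-time quantum gravitational decoherence of light and matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Thermal gravitons decohere all forms of matter. The relativistic master equations used to describe this process are of second order in the gravitational coupling, and their accuracy over a decoherence time has not been established. Starting from the Hamiltonian of linearized gravity with an ultraviolet cutoff, we derive a completely positive master equation for any number of otherwise free bosons and fermions, massive or massless. We prove that its solution approaches the exact reduced state in trace norm at weak coupling, over any fixed number of decoherence times. Recoil, spin and mutual gravity are included, and no Born, Markov or rotating wave approximation is assumed. The Lindblad operators are soft graviton factors restricted by a condition on velocity. The decoherence rate between nearby momenta is linear in their velocity difference, whereas the generators of Anastopoulos and Hu and of Lagouvardos and Anastopoulos give a quadratic law. We obtain the rate for light in closed form and show that vacuum dissipation does not accumulate on this time scale.
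\end{abstract}

\maketitle

\section{Introduction}

No quantum system can be screened from gravity, so a background of gravitons is an environment common to all experiments. The loss of coherence that it causes can be studied within linearized general relativity and ordinary quantum mechanics. It is therefore the baseline against which proposals for gravitational wavefunction collapse have to be compared \cite{review}.

Field-theoretic master equations for this process were obtained for scalar matter by Anastopoulos and Hu \cite{AH} and by Blencowe \cite{Blencowe}. Oniga and Wang \cite{OW} gave a gauge invariant equation for general bosonic fields and used it to estimate the initial dissipation of light in vacuum. Lagouvardos and Anastopoulos \cite{LA} derived a Lindblad equation for photons. Fahn, Giesel and collaborators have formulated the scalar and photon models in terms of Dirac observables \cite{FGK,FGKe} and renormalized the scalar one-particle sector \cite{FG}. A second group of models describes nearby nonrelativistic masses in Fermi coordinates \cite{TMB,ChoHu,AGB}. Fermions have been treated nonrelativistically in a classical noise field \cite{Asprea}.

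The relativistic equations are all of second order in $\sqrt G$. This includes the equation of \cite{OW}: the influence functional behind it is exact, but its time derivative does not close on the reduced state, because stress operators at different times do not commute. A Lindblad form is reached through further Markov and rotating wave approximations. To our knowledge, none of these equations has been shown to approximate the Hamiltonian dynamics for times of order $1/G$, which is when decoherence becomes appreciable.

Infrared physics suggests what should happen at such times. A particle whose recoil is neglected drives the radiation field into a coherent state \cite{BN}, with an amplitude fixed by the soft theorem \cite{Weinberg}. Overlaps of these states determine the decoherence of scattering states \cite{Carney,Matsui2} and of prescribed classical paths \cite{BP,Matsui1}. In QED at finite temperature, the decoherence exponent grows linearly with time in the classical-path and dipole approximations \cite{BP,Haba,Bellomo}.

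It is not evident that recoil can be neglected, since it enters at order $G$ and acts for a time $1/G$. Nor is the question settled by the general theorems on weak coupling \cite{Davies,NR,AN}, which rely on the bath correlations decaying well within the relaxation time. The correlation of the graviton field between two points lasts for the light travel time between them. Different momentum components of a free particle move apart, so their memory time grows in proportion to the elapsed time.

In this paper we determine the joint state of free particles and thermal gravitons up to times of order $1/G$, with a bound on the error. We sum the soft gravitons to all orders and show that the others only shift the energy. The result is the master equation \eqref{master}, which holds for bosons and fermions and for superpositions of particle number. It differs from the Lindblad equations of \cite{AH,LA} at leading order in $G$. We conclude by identifying the origin of the difference and evaluating the rates for light and for slow massive particles.

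We set $c=\hbar=k_B=1$ unless these constants are displayed. Repeated spatial indices are summed, $\nn$ is a unit vector, $\dd^2n$ is the element of solid angle and $\Theta$ is the step function. A particle of mass $m$ and momentum $\pp$ has energy $E=\sqrt{m^2+p^2}$, velocity $\vv=\pp/E$ and Doppler factor $d=1-\nn\cdot\vv$. For a spin matrix, $|\cdot|$ is the operator norm.

\section{Linearized gravity with bosonic and fermionic matter}

Once the linearized constraints are imposed, matter and the transverse-traceless (TT) metric perturbation $\gamma_{ij}$ are governed by the Hamiltonian \cite{AH,OW,LA,FGK}
\begin{equation}
H=H_S+H_B+W+U,\qquad W=-\frac12\int\dd^3x\,\gamma_{ij}T_{ij}.
\label{H}
\end{equation}
Here $H_S$ and $H_B$ describe free particles and free gravitons, $U$ is the self-gravity of matter, and $T_{ij}$ is the symmetric stress tensor, which for spinors is that of Belinfante. The graviton field is
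\begin{equation}
\gamma_{ij}(\xx)=\sum_{\lambda=1,2}\int_{k<\Omega}\dd^3k\,
\sqrt{\frac{8\pi G}{(2\pi)^3k}}\;c_{\kk\lambda}\,e^\lambda_{ij}\,e^{i\kk\cdot\xx}+\hc
\label{gamma}
\end{equation}
with a cutoff $\Omega$. The real polarization tensors satisfy $\sum_\lambda e^\lambda_{ij}e^\lambda_{kl}=2P_{ijkl}$, where $P_{ijkl}$ is the TT projector. As in the applications in \cite{OW}, we retain the part of the stress-energy tensor that conserves particle number, and we switch the couplings off above some large matter energy.

Initially the gravitons are in a thermal state of temperature $T\ge0$, uncorrelated with matter. We represent this state as a vacuum $\ket0$ by the Araki-Woods substitution \cite{AW}, $c=\sqrt{1+\bar n}\,b+\sqrt{\bar n}\,\tilde b^\dag$, where $\bar n$ is the Planck distribution. This leaves the reduced dynamics unchanged. Assigning negative frequencies to the modes $\tilde b$, we label all modes by $q=(\omega,\nn,\lambda)$ with real $\omega$, and write $\int\dd q=\sum_\lambda\int\dd^2n\int\dd\omega$. Then $H_B=\int\dd q\,\omega\,b_q^\dag b_q$. On wavefunctions $\psi(P)$ of $N$ momenta $P=(\pp_1,\dots,\pp_N)$, with a sign absorbed in $b_q$, the interaction becomes
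\begin{gather}
W=\frac{\sqrt G}{2\pi}\sum_{a=1}^N\int_{|\omega|<\Omega}\dd q\;w(\omega)\,
b_q^\dag\,e^{-i\omega\nn\cdot\xx_a}M(\pp_a,q)+\hc,
\label{W}\\
w^2=\frac{\omega}{1-e^{-\omega/T}},\qquad
M(\pp,q)=e^\lambda_{ij}(\nn)\,\TT_{ij}(\pp-\omega\nn,\pp).
\end{gather}
The spin matrix $\TT_{ij}(\pp',\pp)$ is the one-particle matrix element of the stress tensor. Since $w^2(0)=T$ and $0\le\dd w^2/\dd\omega\le1$, we have $|w-\sqrt T|\le|\omega|^{1/2}$.

We consider particles with initial energies in a band $E_0\le E\le E_1$ and take $\Omega\le E_0/10$. The matrix $\TT_{ij}$ is bounded, and $U$ is a bounded Hermitian operator. Beyond this we need only three properties, for energies between $E_0/2$ and $2E_1$.

(A) The matrix $\TT_{ij}$ is smooth, and $\TT_{ij}(\pp,\pp)=p_ip_j/E$ times the unit matrix. Thus at $\omega=0$ the vertex $M$ reduces to the number
\begin{equation}
A=e^\lambda_{ij}(\nn)\,p_ip_j/E .
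\end{equation}

(B) For a massless particle, $M$ vanishes to second order in the angle $\vartheta$ between $\pp$ and $\nn$.

(C) The self-gravity has the form $U=G\sum_{a<b}\int_{k<\Omega}\dd^3k\,k^{-2}e^{i\kk\cdot(\xx_a-\xx_b)}u_{ab}$, where $u_{ab}$ is a smooth function of $\pp_a$, $\pp_b$, $k$ and $\kk/k$.

The diagonal value in (A) is fixed by Poincar\'e covariance, so (A) holds for massive particles of any spin with smooth form factors. Property (C) describes the normal-ordered instantaneous interaction of energy and momentum densities that results from solving the constraints \cite{AH,LA,FGK}.

To check (B), let primes refer to $\pp'=\pp-\omega\nn$. The scalar, Dirac and Maxwell vertices are respectively
\begin{equation}
\frac{e^\lambda_{ij}p_ip_j}{\sqrt{EE'}},\qquad
e^\lambda_{ij}\,p_j\,u'^\dag\mathsf v_iu,\qquad
-\sqrt{EE'}\,e^\lambda_{ij}\big[\epsilon_i'^*\epsilon_j+(\vv'\times\eps'^*)_i(\vv\times\eps)_j\big],
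\end{equation}
with unit spinors $u$, Dirac velocity matrices $\mathsf v_i$ and unit polarization vectors $\eps$. The first is clearly $O(\vartheta^2)$. In the second, $e^\lambda_{ij}p_j$ is $O(\vartheta)$. So is the transverse part of $u'^\dag\mathsf v_iu$, because at $\vartheta=0$ both massless spinors have eigenvalue $1$ under $n_i\mathsf v_i$, which anticommutes with the transverse matrices. The third vanishes unless the two helicities agree. When they agree, expand $e^\lambda_{ij}$ in circular polarizations about $\nn$. Each term then contains a factor of modulus $(1-\cos\vartheta)/2$ or $(1-\cos\vartheta')/2$, and $\vartheta'=O(\vartheta)$.

Smoothness refers to a local choice of spin frame. This suffices, since a wavefunction can be divided into pieces of small support. The operator $H$ is essentially self-adjoint by Nelson's commutator theorem \cite{RS}, with comparison operator $1+H_S+\int\dd q\,(1+|\omega|)b_q^\dag b_q$. It commutes with permutations of identical particles, so estimates for general $\psi(P)$ apply to bosons and fermions alike.

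\section{Derivation of the long-time gravitational master equation}

Let $\psi$ be normalized and smooth, with compact support in the set where $E_0<E_a<E_1$ and $\vv_a\ne\vv_b$ for all $a\ne b$. We call such a wavefunction regular. We shall approximate $\Psi(t)=e^{-iHt}\psi\ket0$ under the conditions
\begin{equation}
g=\frac{\sqrt G\,E_0}{2\pi}\le\frac12,\qquad
r=\frac{\Omega}{E_0}\le\frac1{10},\qquad
T\le\zeta\,\Omega,\qquad
0\le t\le\frac{\tau}{g^2\Omega},
\label{regime}
\end{equation}
where $\zeta$ and $\tau$ are arbitrary fixed numbers. The symbol $\lesssim$ denotes inequality up to a constant. This constant may depend on $\zeta$ and $\tau$, and on $\psi$, the masses and the vertices expressed in units of $E_0$. It does not depend on $g$, $r$, $T$ or $t$.

For the estimates we measure momenta and particle energies in units of $E_0$, and $H$, $\omega$, $T$ and $1/t$ in units of $\Omega$. We combine a particle and a mode into one label $j=(a,q)$, with $\int_j=\sum_a\int\dd q$. Displaying the powers of $g$, we have
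\begin{equation}
H=H_0+gW+g^2U,\qquad H_0=\frac{E(P)}r+H_B,\qquad
W=\int_j b_j^\dag S_jM_j+\hc
\end{equation}
Here $E(P)=\sum_aE_a$, $M_j(P)=w(\omega)M(\pp_a,q)$ and $|\omega|<1$. The unitary operator $S_j$ lowers $P$ by the recoil $k_j$, which equals $r\omega\nn$ for particle $a$ and zero for the others. At most five recoils occur in the construction, so all energies stay in the range where (A)--(C) hold.

An emission changes $H_0$ by
\begin{equation}
\Delta_j=\omega+\frac{E'-E}{r}=\omega\,d\,\frac{2E}{E+E'-r\omega},
\label{Delta}
\end{equation}
where $E$ and $E'$ are the energies of the emitter before and after. The second form follows from $E'^2-(E-r\omega)^2=2r\omega Ed$, and its last factor is smooth and positive. We also have
\begin{equation}
|M|+|\partial_\omega M|\lesssim d,\qquad
|\partial M|+|\partial d|\lesssim d^{1/2},\qquad
2E^2d\ge m^2+|\pp\times\nn|^2,
\label{basic}
\end{equation}
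where $\partial$ is a derivative in $\pp$ or $\nn$, the latter acting on the TT projection of $\TT_{ij}$. For $m>0$ the first two bounds hold because $d$ is bounded below. For $m=0$ they follow from (B) and Taylor's theorem, since $d$ is comparable to $\vartheta^2$. The third is the inequality $2d\ge1-(\nn\cdot\vv)^2$, and it implies $\int\dd^2n\,d^{-1/2}\lesssim1$.

We call a mode soft if $|\omega|<\sigma$ and hard if $\sigma<|\omega|<1$, and split $W=W_s+W_h$ accordingly. We choose
\begin{equation}
\sigma=g^{4/3},\qquad\text{and write}\qquad \eta=g\sigma^{-1/2}=g^{1/3},\qquad \ell=\ln(1/g).
\end{equation}
The Fock space factorizes into soft and hard parts. Let $\NN$ be one plus the number of soft quanta. For operators $O_q$ that do not act on the soft factor, the Cauchy-Schwarz inequality gives
\begin{equation}
\Big\|\int_{\rm soft}\dd q\;b_q^\#O_q\chi\Big\|\le
\Big(\int_{\rm soft}\dd q\,\|O_q\|^2\Big)^{1/2}\|\NN^{1/2}\chi\|,
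\label{CS}
\end{equation}
where $b^\#$ is $b$ or $b^\dag$. The corresponding inequality for hard modes shows that $W_h$ is bounded on states with at most four hard quanta.

The hard modes will enter through the amplitude and energy shift
\begin{equation}
\alpha_j(P)=-\frac{M_j}{\Delta_j},\qquad
h(P)=\int_{j\ \rm hard}M_j^\dag\alpha_j .
\end{equation}
The matrix $h$ is Hermitian. From \eqref{Delta} and \eqref{basic},
\begin{equation}
|\alpha_j|\lesssim\frac1{|\omega|},\qquad
|\partial_P\alpha_j|\lesssim\frac{d^{-1/2}}{|\omega|},\qquad
|h|+|\partial_Ph|\lesssim\ell .
\label{alpha}
\end{equation}
Moreover $|M-A|\lesssim|\omega|d$, so $\alpha_j$ differs from a multiple of the unit matrix by a bounded matrix. Hence $|[\alpha_j,\alpha_{j'}]|\lesssim1$ and $|[M_{j'},\alpha_j]|\lesssim1$.

We first solve approximately the soft dynamics generated by $H_e=H_0+g^2h+gW_s$. Define
\begin{equation}
\beta_t(P,q)=-ig\sqrt T\sum_aA_a\int_0^t\dd t'\,e^{i\omega d_at'}
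\label{beta}
\end{equation}
for all real $\omega$, and let $\beta^s_t$ be its restriction to soft modes. With $\ket\beta$ a normalized coherent state, put
\begin{equation}
\chi(t)=e^{-iH_0t}\chi_I(t),\qquad
\chi_I(t,P)=e^{-ig^2th(P)}\psi(P)\,\ket{\beta^s_t(P)} .
\end{equation}
The function $i\beta_t$ goes into its complex conjugate under $\omega\to-\omega$. All inner products among the amplitudes $\beta_t(P)$, their soft restrictions and their derivatives are therefore real, and the corresponding field operators commute. Consequently
\begin{equation}
i\partial_t\chi_I=(g^2h+gV)\chi_I,\qquad
V=\int_{j\ \rm soft}b_j^\dag\sqrt T\,A_a\,e^{i\omega d_at}+\hc
\end{equation}

Plancherel's theorem in $\omega$ gives $\|\beta_t\|^2\lesssim g^2t\sum_a\int\dd^2n\,A_a^2/d_a\lesssim1$. The part of $\partial_P\beta^s_t$ in which the derivative falls on $A_a$ is bounded in the same way, since $|\partial A|^2\lesssim d$. For the other part, the derivative of $\int_0^te^{i\omega dt'}\dd t'$ with respect to $d$ has modulus at most $2t/d$. This part therefore has norm $\lesssim gt\sigma^{1/2}\lesssim g^{-1/3}$. Together with \eqref{alpha}, these bounds give
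\begin{equation}
\|\NN^{1/2}\chi_I\|\lesssim1,\qquad\|\NN^{1/2}\partial_P\chi_I\|\lesssim g^{-1/3}.
\label{chibounds}
\end{equation}

In the interaction picture, the coefficient of $b_j^\dag$ in $W_s$ is $S_je^{i\Delta_jt}M_j$. Move $S_j$ to the right and use $\Delta_j=\omega d_a+O(\omega^2)$. The factor in front of $S_j$ then differs from the coefficient in $V$ by $O(|\omega|^{1/2}+\omega^2t)$. Also, $S_j-1$ is an average of shifts applied to $k_j\cdot\partial_P$. The annihilation terms are treated in the same way. Equations \eqref{CS} and \eqref{chibounds} now yield
\begin{equation}
\|(H_e-i\partial_t)\chi\|\lesssim g\,\sigma^{1/2}\big(\sigma^{1/2}+\sigma^2t+\sigma g^{-1/3}\big)\lesssim g^{7/3}.
\label{softerr}
\end{equation}

Next we attach a cloud of hard gravitons to $\chi$, in the spirit of polaron theory \cite{LLP}. For a matrix kernel $F(P;j_1,\dots,j_l)$ on hard modes, define
\begin{equation}
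\CC[F]=\frac1{l!}\int_{j_1\cdots j_l}b^\dag_{j_1}\cdots b^\dag_{j_l}\,S_{j_1}\cdots S_{j_l}\,F,
\qquad
\|F\|_*^2=\sup_P\int_{j_1\cdots j_l}|F|^2 .
\end{equation}
The supremum is over momenta within one soft recoil of the support of $\psi$. Since the shifts are unitary, $\CC[F]$ has norm $\lesssim\|F\|_*$ on states with this support and no hard quanta. Abbreviating $j_i$ to $i$, we have
\begin{equation}
[H_0,\CC[F]]=\CC[\Delta_{1\cdots l}F],\qquad
\Delta_{1\cdots l}=\sum_i\omega_i+\frac{E(P-\sum_ik_i)-E(P)}r .
\end{equation}
Our approximate solution is $J\chi(t)$, where
\begin{equation}
J=1+\sum_{l=1}^4g^l\,\CC[\alpha_1\cdots\alpha_l]+g^2\,\CC[K].
\label{J}
\end{equation}
Every $\alpha_i$ is evaluated at the same $P$, and the two-graviton kernel $K$ is chosen below. As $\|\alpha\|_*\lesssim\sigma^{-1/2}$, the $l$th term of the sum has norm $\lesssim\eta^l$. Writing $W_h^\pm$ for the creation and annihilation parts of $W_h$, we have
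\begin{equation}
HJ-JH_e=\big([H_0,J]+gW_h^+J\big)+g[W_s,J]+\big(gW_h^-J+g^2UJ-g^2Jh\big).
\label{three}
\end{equation}
We estimate the action of these three groups on $\chi$ in turn.

The first group equals
\begin{equation}
\sum_{l=1}^4g^l\CC[R_l]+g^2\CC[\Delta_{12}K]+g^5W_h^+\CC[\alpha_1\cdots\alpha_4]+g^3W_h^+\CC[K],
\label{first}
\end{equation}
where $R_l=\Delta_{1\cdots l}\,\alpha_1\cdots\alpha_l+\sum_iM_i(P_i)\Pi_i$. Here $P_i=P-\sum_{i'\ne i}k_{i'}$, and $\Pi_i$ is the product $\alpha_1\cdots\alpha_l$ with $\alpha_i$ omitted. Using $M_i(P)=-\Delta_i\alpha_i$, we find $R_1=0$ and
\begin{equation}
R_l=\Big(\Delta_{1\cdots l}-\sum_i\Delta_i\Big)\alpha_1\cdots\alpha_l
+\sum_i\big[M_i(P_i)-M_i(P)\big]\Pi_i
+\sum_i\Delta_i\big(\alpha_1\cdots\alpha_l-\alpha_i\Pi_i\big).
\end{equation}
The energy difference in the first term is $\lesssim\sum_{i<i'}|\omega_i\omega_{i'}|$. The vertex difference in the second is $\lesssim\sum_{i'\ne i}|\omega_{i'}|$. The third is a sum of products that each contain one commutator of two amplitudes. In all three terms, therefore, at most $l-2$ factors $1/|\omega_i|$ remain. Thus $R_2$ is bounded pointwise, and $g^l\|R_l\|_*\lesssim g^2\eta^{l-2}$.

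The term $R_2$ includes the real scattering of thermal gravitons. Its size $g^2$ is too large to discard over a time $1/g^2$, so we cancel most of it by choosing
\begin{equation}
K=-\frac{R_2}{\Delta_{12}+ig},\qquad R_2+\Delta_{12}K=-igK .
\end{equation}
To bound $K$, fix $P$ and $j_1$, and let $\pp$ be the momentum of the second emitter after the first emission. The derivative $\partial\Delta_{12}/\partial\omega_2$ is the Doppler factor along $\nn_2$ at momentum $\pp-r\omega_2\nn_2$. By \eqref{basic} it is $\gtrsim m^2+|\pp\times\nn_2|^2$. The directions where this last quantity is below $g^{1/2}$ fill a solid angle $\lesssim g^{1/2}$, and there we use $|K|\lesssim1/g$. For all other directions, a change of variable gives $\int\dd\omega_2\,(\Delta_{12}^2+g^2)^{-1}\lesssim g^{-3/2}$. Hence
\begin{equation}
\|K\|_*\lesssim g^{-3/4},\qquad\|J-1\|\lesssim\eta .
\label{Kbound}
\end{equation}
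The norm of \eqref{first} applied to $\chi$ is then $\lesssim g^2\eta+g\eta^4+g^3\|K\|_*\lesssim g^{9/4}$.

In the second group of \eqref{three}, the terms of $J$ with two or more hard quanta contribute $\lesssim g\sigma^{1/2}\eta^2=g^{7/3}$ directly from \eqref{CS}. For the term $l=1$, the commutator with a soft emission $j'$ has the kernel
\begin{equation}
\big[M_{j'}(P-k_j)-M_{j'}(P)\big]\alpha_j+[M_{j'},\alpha_j]+\big[\alpha_j(P)-\alpha_j(P-k_{j'})\big]M_{j'} .
\end{equation}
The first two terms are bounded. In the square of the third, estimate one factor by $1/|\omega|$ and the other by integrating $\partial_P\alpha_j$ along the shift. Since $d^{-1/2}$ is integrable over directions, the squared norm is $\lesssim|\omega'|\int_\sigma^1\dd\omega/\omega^2\le1$. Soft absorption has the same form with $k_{j'}$ reversed. By \eqref{CS}, this term contributes $\lesssim g^2\sigma^{1/2}=g^{8/3}$.

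In the third group, $W_h^-$ removes one hard graviton. For $l\ge2$, the integral over that graviton is bounded by $\int_j\sup_P|\alpha_j|\lesssim\ell$, and the contribution is $\lesssim g^2\ell\eta^{l-1}$. The term containing $K$ is $\lesssim g^3\|K\|_*\lesssim g^{9/4}$. The terms $g^2U(J-1)$ and $g^2(J-1)h$ are $\lesssim g^2\ell\eta$. What remains is
\begin{equation}
g^2\big(W_h^-\CC[\alpha]+U-h\big)\chi=g^2Y\chi,\qquad
Y=U+\sum_{a\ne b}\int_{\rm hard}\dd q\;M^\dag_{(a,q)}S^\dag_{(a,q)}S_{(b,q)}\alpha_{(b,q)},
\end{equation}
because reabsorption by the emitting particle gives exactly $h$.

The operator $Y$ is the mutual gravitational interaction, and $\|Y\|\lesssim\ell$. Its effect decays as the particles separate. To show this, put $\xxi=\omega\nn$ in the exchange term and $\xxi=\kk/\Omega$ in $U$. The part of $U$ with $\xi<\sigma$ has norm $\lesssim\sigma$. After summing over polarizations, the rest of $(Y\chi)(P')$ is a finite sum of integrals
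\begin{equation}
e^{-iH_Bt}\int_{\sigma<\xi<1}\dd^3\xi\;F(P,\xxi)\,e^{-itE(P)/r}\chi_I(t,P),
\qquad \pp_a=\pp_a'-r\xxi,\quad\pp_b=\pp'_b+r\xxi .
\end{equation}
By (C), \eqref{Delta} and \eqref{basic}, $|F|\lesssim\xi^{-3}$, and the first derivatives of $F$ are $\lesssim\xi^{-4}(m_b^2+|\pp_b\times\nn|^2)^{-1/2}$. The phase has $\xxi$-gradient $t(\vv_a-\vv_b)$, and $|\vv_a-\vv_b|$ is bounded below on the support of $\psi$. One integration by parts along $(\vv_a-\vv_b)/|\vv_a-\vv_b|^2$ therefore gains a factor $1/t$.

Apart from this factor, the boundary terms have norm $\lesssim1/\sigma$. The terms where the derivative falls on $\chi_I$ or on the vector field are $\lesssim\ell g^{-1/3}$ by \eqref{chibounds}. For the derivative of $F$, note that $\pp_b\times\nn=\pp_b'\times\nn$. The bound on this derivative thus has $\xxi$-integral $\lesssim1/\sigma$ whether $P$ or $P'$ is held fixed, and the Schur test gives the same bound on the operator norm. Altogether,
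\begin{equation}
g^2\int_0^t\dd t'\,\|Y\chi(t')\|\lesssim
g^2\int_0^t\dd t'\Big[\sigma+\min\Big(\ell,\frac1{\sigma t'}\Big)\Big]\lesssim g^{2/3}\ell .
\label{Yerr}
\end{equation}

We can now collect the errors. Unitarity of the exact evolution implies
\begin{equation}
\|\Psi(t)-J\chi(t)\|\le\|(J-1)\chi(0)\|
+\int_0^t\dd t'\,\big\|(HJ-JH_e)\chi+J(H_e-i\partial_{t'})\chi\big\| .
\end{equation}
Except for the term treated in \eqref{Yerr}, the integrand is $\lesssim g^{9/4}$. The right side is therefore $\lesssim g^{1/4}$.

Three replacements remove the auxiliary scale $\sigma$. First, replacing $J$ by $1$ costs $O(\eta)$. Second, replacing $\beta^s_t$ by $\beta_t$ costs at most $\|\beta_t-\beta_t^s\|\lesssim\eta$, since $|\beta_t|\lesssim g/|\omega|$. Third, we extend the integral for $h$ through $\omega=0$ as a principal value. This changes $h$ by $O(\sigma)$, because $\omega M_j^\dag\alpha_j$ is Lipschitz in $\omega$ by \eqref{Delta} and \eqref{basic}. In the original units we have proved that, under the conditions \eqref{regime},
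\begin{equation}
\Big\|\Psi(t)-e^{-i(H_S+\delta H+H_B)t}\,\psi(P)\ket{\beta_t(P)}\Big\|\le Cg^{1/4},
\label{state}
\end{equation}
with $C$ independent of $G$, $\Omega$, $T$ and $t$. The energy shift is diagonal in momentum and is given by
\begin{equation}
\delta H=-\frac G{4\pi^2}\sum_a\text{p.v.}\!\int_{|\omega|<\Omega}\dd q\;
\frac{w^2\,M^\dag(\pp_a,q)M(\pp_a,q)}{\omega+E(\pp_a-\omega\nn)-E(\pp_a)} .
\end{equation}

It remains to trace out the gravitons. Let $\hat n(\pp)$ be the number density in momentum space, summed over spin. For $0\le u\le2$ define the commuting Hermitian operators
\begin{equation}
L_\lambda(\nn,u)=\sum_{\rm species}\int\dd^3p\;
\frac{e^\lambda_{ij}(\nn)\,p_ip_j}{E-\nn\cdot\pp}\;\Theta(1-\nn\cdot\vv-u)\;\hat n(\pp).
\label{L}
\end{equation}
Their eigenvalues are $L_\lambda^P=\sum_a(A_a/d_a)\Theta(d_a-u)$. The substitution $d_at'=ut$ turns \eqref{beta} into
\begin{equation}
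\beta_t(P,q)=-\frac{i\sqrt{GT}}{2\pi}\,t\int_0^2\dd u\;e^{i\omega tu}L^P_\lambda(\nn,u).
\end{equation}
Since inner products of these amplitudes are real, the coherent states have overlap $\exp(-\frac12\|\beta_t(P)-\beta_t(P')\|^2)$. By Plancherel's theorem this equals $e^{-\Gamma t}$, with
\begin{equation}
\Gamma(P,P')=\frac{GT}{4\pi}\sum_\lambda\int\dd^2n\int_0^2\dd u\;\big(L_\lambda^P-L_\lambda^{P'}\big)^2 .
\label{Gamma}
\end{equation}
The partial trace of the approximate state in \eqref{state} is therefore the solution of
\begin{equation}
\dot\rho=-\frac i\hbar[H_S+\delta H,\rho]
-\frac{Gk_BT}{4\pi\hbar^2c^5}\sum_\lambda\int\dd^2n\int_0^2\dd u\;
\big[L_\lambda(\nn,u),[L_\lambda(\nn,u),\rho]\big],
\label{master}
\end{equation}
where we have restored the constants and $L_\lambda$ has the dimension of energy. This is our master equation. It has Lindblad form, and its dissipator is independent of the cutoff and of spin.

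The partial trace does not increase the trace norm. For a regular initial wavefunction, the exact reduced state of \eqref{H} and the solution of \eqref{master} thus satisfy
\begin{equation}
\sup_{0\le t\le\tau/g^2\Omega}\|\rho_{\rm exact}(t)-\rho(t)\|_1\le2Cg^{1/4}.
\label{bound}
\end{equation}
Since $\Gamma$ is of order $g^2T$, at fixed $T/\Omega>0$ this interval can be chosen to contain any given number of decoherence times.

The result extends to arbitrary states. Both vectors in \eqref{state} depend linearly and isometrically on $\psi$. Finite sums of regular wavefunctions are dense in the bosonic or fermionic Fock space over the band, because configurations with coincident velocities have measure zero. Mixed states can be approximated by finite mixtures. Hence the left side of \eqref{bound} tends to zero as $g\to0$ for every initial density matrix on this Fock space, including coherent states of light.

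The Hamiltonian \eqref{H} omits couplings of a particle to two gravitons, which are also of order $G$. Such a term $g^2W_2$ changes only $\delta H$, provided it conserves momentum and has bounded smooth vertices. Indeed, its contraction in $\ket0$ is a smooth Hermitian function of momentum that can be added to $h$. For its normal-ordered part, $W_2(J-1)\chi$ is $O(\eta)$. In $W_2\chi$, the terms involving a soft mode are $O(\sigma^{1/2})$, and those annihilating a hard mode vanish. The remaining term adds a bounded kernel to $R_2$, and boundedness is the only property of $R_2$ that we used.

\section{Discussions}

Equation \eqref{master} extends the treatment of free particles in \cite{OW,LA,FGK,FG,FGKe} to fermions and replaces the second-order truncation by a controlled limit. The fraction in \eqref{L} is Weinberg's soft factor \cite{Weinberg}, and the final overlap calculation is of the kind used for prescribed paths in \cite{BP,Matsui1}. What \eqref{state} adds is that this description follows from the quantum dynamics, with recoil, spin and mutual gravity, at times when the decoherence exponent is of order one.

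To compare with earlier Lindblad equations, consider one particle and carry out the $u$ integral in \eqref{Gamma}:
\begin{align}
\Gamma(\pp,\pp')&=\frac{GT}{4\pi}\sum_\lambda\int\dd^2n\,
\Big[\frac{A^2}d+\frac{A'^2}{d'}-\frac{2AA'}{\max(d,d')}\Big]
\label{one}\\
&=\frac{GT}{4\pi}\sum_\lambda\int\dd^2n\,
\Big[(A-A')\Big(\frac Ad-\frac{A'}{d'}\Big)+\frac{AA'}{dd'}\,|\nn\cdot(\vv-\vv')|\Big].
\label{cusp}
\end{align}
The last term is of first order in the velocity difference. The generators of \cite{AH,LA} are double commutators with finitely many smooth functions of momentum, so their rates vanish quadratically as $\pp'\to\pp$. By \eqref{bound}, they cannot be the weak-coupling limit of \eqref{H}, whatever value is given to their noise temperature.

The origin of this term can be seen at second order. There the cross term in the rate contains the factor
\begin{equation}
\int\dd\omega\;e^{i\omega(d'-d)t}\int_0^t\dd t'\,e^{-i\omega d't'}=\frac{2\pi}{d'}\,\Theta(d'-d).
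\end{equation}
The phase $e^{i\omega(d'-d)t}=e^{i\kk\cdot(\vv-\vv')t}$ records the growing separation of the two momentum components. If it is evaluated at $\kk=0$, as energy conservation appears to allow, the result is $\pi/d'$ and only the first term of \eqref{cusp} survives. However, the relevant gravitons have $k\sim1/t$, so the phase does not approach one at late times.

For light the angular integral can be done in closed form. Let $\theta$ be the angle between the two momenta and $s=\sin(\theta/2)$. The polarization sum is $\sum_\lambda AA'=EE'X$, with
\begin{equation}
X=2\big[\cos\theta-(1-d)(1-d')\big]^2-dd'(2-d)(2-d').
\end{equation}
Take the polar axis along $\vv'-\vv$, with polar cosine $z$ and azimuth $\phi$. Then
\begin{equation}
d=1+sz-\sqrt{(1-s^2)(1-z^2)}\,\cos\phi,\qquad d'=d-2sz .
\end{equation}
The two hemispheres contribute equally to the cross term in \eqref{one}. For $z>0$ we have $\max(d,d')=d$ and
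\begin{equation}
\frac Xd=\frac{8s^2(z+s)^2}d-16s^2+(4+8s^2)d'-2dd'-2d'^2+dd'^2 .
\end{equation}
The azimuthal average of $1/d$ is $1/(z+s)$, so the first term has hemisphere average $4s^2+8s^3$. The other averages are
\begin{equation}
\langle d'\rangle=1-\frac s2,\quad
\langle dd'\rangle=\frac{4-2s^2}3,\quad
\langle d'^2\rangle=\frac43-s,\quad
\langle dd'^2\rangle=2-\frac{5s}8-\frac{4s^2}3+\frac{3s^3}8 .
\end{equation}
Adding them gives $\langle X/d\rangle=\frac23f(\theta)$, with $f$ as below, and the diagonal terms of \eqref{one} follow by setting $\theta=0$. In terms of the Planck energy $E_P=\sqrt{\hbar c^5/G}$,
\begin{equation}
\Gamma=\frac{2k_BT}{3\hbar}\,\frac{E^2+E'^2-2EE'f(\theta)}{E_P^2},\qquad
f(\theta)=1-\frac{15}{16}s-6s^2+\frac{105}{16}s^3 .
\label{light}
\end{equation}
The same rate holds for massless scalars and fermions. For many particles the numerator becomes $\sum_{a,b}\pm E_aE_bf(\theta_{ab})$. The sum runs over the particles of both $P$ and $P'$, with the minus sign when $a$ and $b$ belong to different configurations. In particular, a superposition of $N$ photons in one narrow beam and $N$ in another decoheres $N^2$ times faster than a single photon.

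The photon generator of \cite{LA} gives a rate of the form \eqref{light} with a different prefactor and with $f$ replaced by $(3\cos^2\theta-1)/2$. For equal energies it is quadratic in $\theta$ at small angles, and it vanishes for opposite directions. Equation \eqref{light} gives $\frac58GTE^2\theta$ in the first case and $\frac12GTE^2$ in the second.

For a slow massive particle, the leading term of \eqref{one} follows by setting $d=d'=1$. The angular average of $P_{ijkl}$ acts as $2/5$ on symmetric traceless tensors. Hence $\Gamma=\frac45GT\,Q_{ij}Q_{ij}$, where $Q_{ij}$ is the traceless part of $(p_ip_j-p'_ip'_j)/m$. This is momentum dephasing of the type found in \cite{AH}. For close momenta, however, the last term of \eqref{cusp} must be kept. With parallel velocities $v$ and $v+\delta v$, and $|\delta v|\ll v\ll1$, the leading contributions of the two terms are
\begin{equation}
\Gamma\simeq GTm^2\Big(\frac{32}{15}\,v^2\,\delta v^2+\frac16\,v^4\,|\delta v|\Big).
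\end{equation}
The linear term dominates when $|\delta v|<5v^2/64$.

Equation \eqref{master} conserves the momentum distribution at every temperature, and at $T=0$ it is unitary. Oniga and Wang estimated that the initial vacuum dissipation rate of light of energy $E$ could be as large as $GE^3$ \cite{OW}. If sustained, such a rate would change the spectrum by order one in a time $1/GE^3$. For $\Omega=E_0/10$ this time lies within the range of \eqref{bound}, which limits the total change to $O(g^{1/4})$ for regular states. The initial dissipation is therefore a transient.

These results concern the Hamiltonian \eqref{H}, which contains neither pair creation nor graviton self-interactions. The curvature produced by the bath is negligible only while $GT^4t^2\ll1$. This holds throughout \eqref{regime} when $\Omega\ll gE_0$, a case covered by our estimates because they are uniform in $\Omega$. We have not computed the constant $C$, which depends on the state and on the particle number, and we do not claim that the exponent $1/4$ is optimal. Unlike the formal equation of \cite{OW}, Eq.~\eqref{master} does not cover trapped matter or nongravitational interactions.

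The reduced state refers to the division between matter and TT gravitons used in \cite{AH,OW,LA,FGK}. Other divisions, such as the one advocated in \cite{AGB}, can give other reduced states, although the approximation \eqref{state} to the joint state is unaffected by a unitary change of variables. In addition, the bath retains memory even though \eqref{master} generates a semigroup. An experiment that redirects and recombines the beams must therefore be analyzed from the joint state, with its mirrors included.

For an optical photon and $T=1$~K, the rate \eqref{light} is of order $10^{-45}\,\text{s}^{-1}$, far below observation. The form of the rate matters for proposals to constrain a much larger effective noise temperature with many-photon states \cite{LA}, since these rely on the generator that \eqref{master} replaces. Extending the error bound to complete interferometers would put such constraints on the same footing as the present result.

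\end{document}
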